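\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\lf}[1]{\lfloor #1\rfloor}
\newcommand{\rf}[1]{\lceil #1\rceil}
\newcommand{\Gh}{{\cal F}}
\newcommand{\stm}[1]{\vspace{.15cm}\noindent{\bf #1}}
\begin{document}

\begin{center}
\Large{BRST OPERATOR FOR DEFORMED $W_N$ ALGEBRAS\\
AND THEIR SEMI-INFINITE COHOMOLOGY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\begin{center}
ABSTRACT
\end{center}

For every $N$ we construct a BRST operator for the deformed $W$-algebra
$W_{q,t}(sl_N)$. It acts on the product of a module over $W_{q,t}$, a module
over $W_{q,1/t}$ and the Fock space of $N-1$ ghost systems. The operator is
given in closed form, as a finite sum over Dyck paths, and it is nilpotent
whenever $q/t$ and $qt$ are not roots of unity. For $q=x^{N+1}$, $t=x^{-N}$
the second module can be omitted. This gives a deformed counterpart of the
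critical $W_N$ string. The cohomology with coefficients in the product of a
Verma module and a dual Verma module is computed for all highest weights.

\section{Introduction}

The BRST operator of a Lie algebra of constraints is given by a universal
cubic formula. For nonlinear algebras it can contain ghost terms of high order,
and these are hard to find. A.P.\,Isaev and O.\,Ogievetsky \cite{IO} gave a
recurrence for such terms in the case of quantum Lie algebras and found the
operator explicitly for $U_q(gl(N))$. With S.O.\,Krivonos they then applied
the idea of non-canonical ghosts to the current algebras $W_3$ and
$W_3^{(2)}$ \cite{IKO}.

For current algebras nilpotency is obstructed by an anomaly. It requires the
central charge $26$ for the Virasoro algebra and $100$ for $W_3$ \cite{TM}.
The central charge can also be shared between two copies of the algebra
\cite{BLNW}. Further explicit operators were found case by case, for example
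for $W_4$ \cite{Ho}. The resulting cohomology is the semi-infinite cohomology
of \cite{Fe}, \cite{FGZ} (see \cite{BMP} for $W_3$). For all principal
$W$-algebras it has been constructed by categorical methods in \cite{Dh}.

The deformed $W$-algebras $W_{q,t}(sl_N)$ \cite{FR}, \cite{SKAO}, \cite{AKOS},
\cite{FF} combine the difficulties of quantum algebras and of nonlinear current
algebras. Their currents are not mutually local, and their relations are
infinite quadratic sums which mix positive and negative modes. To our
knowledge, no BRST operator has been known for them, even for $N=2$.

In this paper we construct this operator for all $N$. The algebra
complementary to $W_{q,t}$ turns out to be $W_{q,1/t}$. The main idea is to
realize, on one fermionic Fock space, two anticommuting families of ghost
currents, whose relations are dual to those of the two algebras. As in the
formula of \cite{IO} for $U_q(gl(N))$, the BRST operator is then a difference
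of two terms. Its closed form, Theorem 1, is our main result.

Two ideas are borrowed from the theory of $q$-characters. The ghost currents
are fermionic, truncated relatives of Nekrasov's $qq$-characters \cite{Ne},
and Lemma 3 is an analog of the commutativity theorem of T.\,Kimura and
G.\,Noshita for crossed instantons \cite[Theorem 6.17]{KN}. Lemma 4 adapts the
dominant monomial argument of \cite{FM}. We do not treat roots of unity or
types other than $A$, and we take the conformal limit only for $N=2$.

Section 2 recalls the deformed $W$-algebras. In Section 3 we define the ghost
currents and find their relations. The BRST operator is constructed in
Section 4. Section 5 deals with the critical parameters and with the
cohomology.

\section{Deformed $W$-Algebras}

Fix $N\ge2$ and two numbers $s,\tilde s\in{\mathbb C}^*$ which are not roots of
unity. Put
$$q=s\tilde s\;,\qquad t=\tilde s/s\;.$$
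A tilde over a function of the parameters means the exchange
$s\leftrightarrow\tilde s$, that is, $t\to1/t$. For $n>0$ and
$1\le i,j\le N-1$ put
$$C_{ij}(n)=(s^n+s^{-n})\delta_{ij}-\delta_{i,j+1}-\delta_{i,j-1}\;,\qquad
P(n)=s^n+s^{-n}-\tilde s^{\,n}-\tilde s^{\,-n}\;.$$
The matrix $C(n)$ is invertible, and we set $F(n)=P(n)C(n)^{-1}$. Since
$1-F=\tilde CC^{-1}$, we have
\begin{equation}\label{anom}
(1-F)(1-\tilde F)=1\;.
\end{equation}
This identity will play the role of the condition $c+\tilde c=26$. Extend $F$
by zeros to the indices $0$ and $N$, and define
$$f_{kl}(y)=\exp\sum_{n>0}F_{kl}(n)\frac{y^n}{n}\;,\qquad
S(y)=\exp\sum_{n>0}P(n)\frac{y^n}{n}
=\frac{y+y^{-1}-\tilde s-\tilde s^{-1}}{y+y^{-1}-s-s^{-1}}\;.$$
Then $S(y)=S(1/y)$, and for $0\le k\le N$, $1\le i\le N-1$,
\begin{equation}\label{ff}
f_{ki}(sy)\,f_{ki}(y/s)=f_{k,i-1}(y)\,f_{k,i+1}(y)\,S(y)^{\delta_{ki}}\;.
\end{equation}

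Operator-valued rational functions are understood through their matrix
elements. We write $g(w)\approx\rho/(1-w/w_0)$ if the difference of the two
sides is regular at $w_0$. Thus $S(y)\approx S_1/(1-y/s)$ with
$$S_1=-\frac{P(1)}{s-s^{-1}}=\frac{(1-q)(1-t^{-1})}{1-q/t}\;.$$
Put $S_r=S(s^r)$ for odd $r\ge3$, and $\Gamma_j=S_1S_3\cdots S_{2j-1}$.

It is convenient to label currents by intervals. Given $\zeta\in{\mathbb C}^*$,
we attach to an integer interval $I=[a,b]$ the index $k_I=b-a$ and the point
$z_I=\zeta s^{a+b}$. A {\it quadruple} is a set of integers $a<a'\le b<b'$ with
$b'-a\le N$. It defines
\begin{equation}\label{quad}
A=[a,b]\;,\quad B=[a',b']\;;\qquad I=[a,b']\;,\quad J=[a',b]\;;\qquad
j=\min(a'-a,\,b'-b)\;.
\end{equation}
We call an unordered pair $\{(k,z),(l,w)\}$ {\it crossing} if it comes from
some $A,B$, and {\it nested} if it comes from some $I,J$. In both cases
$w/z=s^m$, with $|m|>|k-l|$ in the first case and $|m|<|k-l|$ in the second.
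Such a pair determines its quadruple up to translation.

A {\it module} over $W=W_{q,t}(sl_N)$ is a vector space $M$, graded by an
integer {\it energy} which is bounded below, with currents
$T_k(z)=\sum_nT_{k,n}z^{-n}$, $0\le k\le N$. Here $T_{k,n}$ lowers the energy
by $n$, and $T_0(z)=T_N(z)=1$. The products
$$R_{kl}(z,w)=f_{kl}(w/z)\,T_k(z)\,T_l(w)$$
must be expansions of rational functions with $R_{kl}(z,w)=R_{lk}(w,z)$. For
$z,w\neq0$ these functions must be regular except at crossing pairs, where
\begin{equation}\label{TT}
R_{k_Ak_B}(z_A,w)\approx\frac{\Gamma_j\,R_{k_Ik_J}(z_I,z_J)}{1-w/z_B}\;.
\end{equation}
The difference of the two expansions of $R_{kl}$ is a sum of delta functions.
In that form these conditions are the quadratic relations of $W_{q,t}(sl_N)$
established by S.\,Odake \cite[Section 2.2]{Od}. We write
$\tilde W=W_{q,1/t}(sl_N)$ and denote its currents by $\tilde T_k$.

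\stm{Remark 1.} The deformed Miura transformation \cite{AKOS}, \cite{FF} makes
bosonic Fock spaces into $W$-modules. The eigenvalues
$\lambda_1,\dots,\lambda_{N-1}$ of the $T_{k,0}$ on the vacuum are the
elementary symmetric functions of $N$ arbitrary numbers with product $1$. So
every {\it highest weight} $\lambda\in{\mathbb C}^{N-1}$ occurs.

\stm{Remark 2.} The substitution $[a,b]\mapsto[b,a+N]$,
$\zeta\mapsto\zeta s^{-N}$ shows that $T_k\mapsto T_{N-k}$ preserves the
relations. The substitution $[a,b]\mapsto[-b,-a]$, $\zeta\mapsto1/\zeta$ shows
that the graded dual $M^\vee$ of a module with finite-dimensional energy levels
is a module, with $T_{k,n}$ acting by the transpose of $T_{k,-n}$.

\section{Ghost Currents}

\subsection{Dressed fermions}

We start with $N+1$ ghost systems; two of them will be removed in Section 4.
For $0\le i\le N$ take oscillators with
$[J_{i,n},J_{j,m}]=n\delta_{ij}\delta_{n+m,0}$, charges
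$\nu_i\in{\mathbb Z}+\frac12$, and invertible operators $e_i$ which raise
$\nu_i$ by one, with $e_ie_j=-e_je_i$ for $i\ne j$. On their Fock space
$\hat\Gh$ we have the ghosts $\psi_i=\psi_i^+$ and the antighosts
$\psi_i^*=\psi_i^-$,
$$\psi_i^\pm(z)=e_i^{\pm1}z^{\pm\nu_i+\frac12}
\exp\Big(\pm\sum_{n>0}J_{i,-n}\frac{z^n}{n}\Big)
\exp\Big(\mp\sum_{n>0}J_{i,n}\frac{z^{-n}}{n}\Big)
=\sum_n\psi^\pm_{i,n}z^{-n}\;.$$
They anticommute as rational functions, and the only poles are
$\psi_i^\pm(z)\psi_i^\mp(w)\approx1/(1-w/z)$. The energy is
$\sum_i\frac12(\nu_i^2-\frac14)+\sum_{i,n>0}J_{i,-n}J_{i,n}$, and the ghost
number is $\sum_i\nu_i$. We also use the {\it weight} $\sum_id_i\nu_i$, where
$d_i=i(N-i)$.

Let $X$ be a product of fields $\psi^\pm_i$, brought to bosonic normal order.
We dress it in two ways:
\begin{itemize}
\item in $\lf X$ each $J_{i,-n}$, $n>0$, is replaced by
$\sum_j(1-F(n))_{ij}J_{j,-n}$;
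\item in $\rf X$ each $J_{i,n}$, $n>0$, is replaced by
$\sum_j(1-\tilde F(n))_{ij}J_{j,n}$.
\end{itemize}
Put $c_i=\lf{\psi_i}$ and $\tilde c_i=\rf{\psi_i}$. Wick's theorem gives two
rules.

\stm{(R1)} We have $\lf X\lf{X'}=f(X,X')\lf{XX'}$ and
$\rf X\rf{X'}=\tilde f(X,X')\rf{XX'}$. Here $f(X,X')$ is the product of
$f_{ij}(w/z)^{\varepsilon\varepsilon'}$ over the factors
$\psi_i^\varepsilon(z)$ of $X$ and $\psi_j^{\varepsilon'}(w)$ of $X'$.

\stm{(R2)} The products $\lf X\rf{X'}$ and $\rf{X'}\lf X$ have the same
contractions as $XX'$ and $X'X$. In particular, $\lf X$ and $\rf{X'}$
supercommute as rational functions.

\vspace{.15cm}
The rule for the second product in (R2) is exactly (\ref{anom}). Both rules are
invariant under the {\it mirror} substitution
$$s\leftrightarrow\tilde s\;,\qquad\lf{\ }\leftrightarrow\rf{\ }\;,\qquad
\psi_i^\pm\leftrightarrow\psi_{N-i}^\pm\;.$$
Hence each statement of this Section also holds in its mirror form. For
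$1\le i\le N-1$ define
$$\alpha_i(u)=S_1\lf{Y_i(u)}\;,\qquad
Y_i(u)=\psi^*_{i+1}(u)\,\psi_i(u/s)\,\psi^*_{i-1}(u)\,\psi_i(su)\;.$$

\stm{Lemma 1.} {\it The mirror image of $\alpha_{N-i}(u)$ is $\alpha_i(u)$.}

\stm{Proof.} Extend the rows of $C$ and $\tilde C$ to the columns $0$ and $N$
by the same formula. The creation and annihilation exponents of $\alpha_i$ are
given by the $i$-th rows of $C(1-F)=\tilde C$ and of $C$. For the mirror image
they are given by $\tilde C$ and $\tilde C(1-\tilde F)=C$, so they agree.

It remains to compare the scalars. The product $\psi_i(u/s)\psi_i(su)$ equals
$(s^{-1}-s)\,e_i^2u^{2\nu_i+2}$ times oscillators, and
$S_1(s^{-1}-s)=P(1)$. The mirror changes the sign of $P(1)$. It also exchanges
$\psi^*_{i+1}$ and $\psi^*_{i-1}$, which restores the sign. \hfill$\Box$

\subsection{Dyck paths}

A Dyck path $\pi$ of semilength $k$ goes from $(-k,0)$ to $(k,0)$ by steps
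$(1,\pm1)$ and stays at heights $\ge0$. Its {\it corners} are its peaks (local
maxima) and its valleys (interior local minima). For $k=0$ the only point is a
peak. We attach to $\pi$ an operator and a number.
\begin{itemize}
\item $X_\pi(z)$ is the product, from left to right, of $\psi_h(s^mz)$ for each
peak $(m,h)$ and of $\psi^*_h(s^mz)$ for each valley $(m,h)$.
\item $\kappa_\pi$ is the product of $S_r$ over all pairs formed by a down step
and a later up step between the same two heights. Here $r$ is the distance
between the midpoints of the two steps, an odd number.
\end{itemize}
The {\it ghost currents} are
\begin{equation}\label{omega}
\omega_k(z)=\sum_\pi\Phi_\pi(z)\;,\qquad
\Phi_\pi(z)=\kappa_\pi\lf{X_\pi(z)}\qquad(0\le k\le N)\;,
\end{equation}
where the sum is over the Dyck paths of semilength $k$. For example,
$\omega_0=c_0$, $\omega_1=c_1$ and
$\omega_2(z)=c_2(z)+S_1\lf{\psi_1(z/s)\psi_0^*(z)\psi_1(sz)}$. We denote by
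$\tilde\Phi_\pi$ the mirror image of $\Phi_\pi$, and by $\tilde\omega_k$ the
mirror image of $\omega_{N-k}$.

The {\it top} path has no valleys and contributes $c_k$. All other paths are
obtained from it by {\it lowerings}, which replace a peak $(m,i+1)$, $i\ge1$,
by a valley $(m,i-1)$. Up to a scalar, a lowering multiplies $\lf{X_\pi(z)}$ by
$\alpha_i(s^mz)$ under the normal ordering sign. This raises the weight by
$2d_i-d_{i-1}-d_{i+1}=2$. So $c_k$ is the component of $\omega_k$ of lowest
weight, and $\tilde c_k$ is that of $\tilde\omega_k$.

We call the parameters {\it generic} if $s$ and $\tilde s$ are multiplicatively
independent.

\stm{Lemma 2.} {\it Let the parameters be generic, and let $\pi'$ be obtained
from $\pi$ by lowering the peak $(m,i+1)$. Then, with $x=s^mz$,}
$$\Phi_\pi(z)\,\alpha_i(u)\approx\frac{\Phi_{\pi'}(z)}{1-u/x}\;.$$

\stm{Proof.} For a vertex $(m',i)$ of $\pi$ put $\varepsilon(m')=1$ if it is a
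peak, $-1$ if it is a valley, and $0$ otherwise. By (R1) and (\ref{ff}),
$$\Phi_\pi(z)\,\alpha_i(u)=\kappa_\pi S_1\prod_{m'}
S\big(u/(s^{m'}z)\big)^{\varepsilon(m')}\,\lf{X_\pi(z)Y_i(u)}\;.$$
Move the even factor $Y_i(u)$ so that it directly follows $\psi_{i+1}(x)$. The
pair $\psi_{i+1}(x)\psi^*_{i+1}(u)$ gives the pole, and leaves
$\psi_i(u/s)\psi^*_{i-1}(u)\psi_i(su)$ in place of the peak.

If $(m-1,i)$ is not a valley of $\pi$, it is a peak of $\pi'$, and
$\psi_i(x/s)$ is its factor. If it is a valley of $\pi$, it is not a corner of
$\pi'$, and
$$\psi_i^*(x/s)\,\psi_i(u/s)\,S(su/x)^{-1}\longrightarrow S_1^{-1}
\qquad(u\to x)\;.$$
The vertex $(m+1,i)$ is treated in the same way. So the pole is simple, with
coefficient
$$\kappa_\pi\,S_1\prod_{m'}S_{|m-m'|}^{\,\varepsilon(m')}\;\lf{X_{\pi'}(z)}\;.$$

We check that the scalar here is $\kappa_{\pi'}$. The lowering moves two steps
from above the height $i$ to below it. The two new steps form a pair, which
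gives $S_1$. A vertex $(m',i)$ with $m'<m$ creates a pair at distance $m-m'$ if
$\pi$ leaves it downwards, and destroys such a pair if $\pi$ reaches it from
above. Its net contribution is $S_{m-m'}^{\,\varepsilon(m')}$. The vertices
with $m'>m$ are symmetric. \hfill$\Box$

\subsection{The two families anticommute}

\stm{Lemma 3.} {\it For all $k,l$ we have
$[\omega_k(z),\tilde\omega_l(w)]_+=0$.}

\stm{Proof.} The matrix elements of the currents are rational in $s,\tilde s$
and regular for all allowed values. So we may assume that the parameters are
generic. By (R2) it is enough to show that $\omega_k(z)\tilde\omega_l(w)$ has
no poles for $z,w\neq0$.

A corner of $\tilde\Phi_\sigma(w)$ at $(m',h)$ carries the index $N-h$ and the
point $\tilde s^{\,m'}w$. By (R2), a term $\Phi_\pi(z)\tilde\Phi_\sigma(w)$ has
a pole at $s^mz=\tilde s^{\,m'}w$ only when a peak of one path and a valley of
the other sit at $m,m'$ and carry the same index. Different pairs $(m,m')$ give
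different points, so these poles are simple.

Suppose now that $\pi$ has a peak with index $i+1$ at $m$, and $\sigma$ has a
peak with index $i-1$ at $m'$, where $1\le i\le N-1$. Let $\pi'$ and $\sigma'$
be the lowered paths. Then $\Phi_{\pi'}\tilde\Phi_\sigma$ and
$\Phi_\pi\tilde\Phi_{\sigma'}$ both have a pole at $x=\tilde x$, where $x=s^mz$
and $\tilde x=\tilde s^{\,m'}w$. Every pole of every term arises in exactly one
such way, as we see by raising the valley involved. It is therefore enough to
prove that the sum of these two terms is regular at $x=\tilde x$.

Consider $\Psi(u)=\Phi_\pi(z)\,\alpha_i(u)\,\tilde\Phi_\sigma(w)$. By Lemma 1,
rule (R2) applies to all three of its contractions. The two peaks carry
different indices, so near $u=x=\tilde x$
$$\Psi(u)=\frac{H(u,w)}{(1-u/x)(1-u/\tilde x)}$$
with $H$ regular. By Lemma 2, its mirror form and Lemma 1, the coefficients of
the poles at $u=x$ and $u=\tilde x$ are our two terms. Hence
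$$\Phi_{\pi'}(z)\tilde\Phi_\sigma(w)+\Phi_\pi(z)\tilde\Phi_{\sigma'}(w)
=\frac{\tilde x\,H(x,w)-x\,H(\tilde x,w)}{\tilde x-x}\;,$$
and this is regular. \hfill$\Box$

\subsection{Quadratic relations}

The separate terms of $\omega_k(z)\omega_l(w)$ can have poles of high order.
Lemma 3 allows us to avoid computing them.

For a finitely supported function
$D:\{0,\dots,N\}\times{\mathbb C}^*\to{\mathbb Z}$, let $V_D$ be the normally
ordered product of the $c_i(y)^{D(i,y)}$. We call $D$ {\it dominant} if
$D\ge0$. Consider finite sums
\begin{equation}\label{O}
O=\sum_D:p_D\,V_D:\;,
\end{equation}
where $p_D$ is a polynomial in the derivatives
$(y\partial_y)^r\log c_i(y)$, $r\ge1$, taken at finitely many points. These
derivatives are linearly independent, and the $V_D$ are exponentials of
distinct linear forms in the oscillators. So $O$ determines all the $p_D$.

\stm{Lemma 4.} {\it Let $O$ have even ghost number and commute with all the
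currents $\tilde\omega_l(w)$. If $p_D=0$ for all dominant $D$, then $O=0$.}

\stm{Proof.} Suppose $O\ne0$, and let $O_0$ be its nonzero component of lowest
weight. It commutes with every $\tilde c_l(w)$. By (R2), the function
$O_0\,\tilde c_l(w)$ then has no poles in ${\mathbb C}^*$. By Wick's theorem it
equals
$$\sum_Dg_D(w):p_D^{\,w}\,V_D\,\tilde c_l(w):\;,\qquad
g_D(w)=\prod_y(w-y)^{D(l,y)}\;,$$
up to factors in each term which are regular and nonzero on ${\mathbb C}^*$.
Here $p_D^{\,w}$ is obtained from $p_D$ by adding scalar rational functions of
$w$ to its arguments.

Under the normal ordering sign the factor $\tilde c_l(w)$ is regular and
invertible. By the independence of the $V_D$, each $g_D\,p_D^{\,w}$ is
therefore regular. The part of $p_D^{\,w}$ of top degree is that of $p_D$. So
$g_D$ is regular for every $D$ which occurs in $O_0$. This holds for all $l$,
so these $D$ are dominant, a contradiction. \hfill$\Box$

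\stm{Proposition.} {\it The products
$\Omega_{kl}(z,w)=f_{kl}(w/z)^{-1}\omega_k(z)\,\omega_l(w)$ are rational, and
$\Omega_{kl}(z,w)=-\Omega_{lk}(w,z)$. For $z,w\ne0$ they are regular except at
nested pairs, where, in the notation (\ref{quad}),}
\begin{equation}\label{oo}
\Omega_{k_Ik_J}(z_I,w)\approx
-\,\frac{\Gamma_j\,\Omega_{k_Ak_B}(z_A,z_B)}{1-w/z_J}\;.
\end{equation}

\stm{Proof.} Obtain two paths $\pi,\sigma$ from the top paths by lowerings and
use (\ref{ff}). This shows that $f(X_\pi,X_\sigma)/f_{kl}(w/z)$ is a product of
factors $S(s^mw/z)^{\pm1}$. For the opposite order we get the same factors with
inverted arguments. Since $S(y)=S(1/y)$, rule (R1) gives rationality and
antisymmetry.

Fix $z$ and a point $w_0\ne0$. The Laurent coefficients of $\Omega_{kl}(z,w)$
at $w_0$ have the form (\ref{O}). By Lemma 3 they commute with all the
$\tilde\omega$'s. By Lemma 4 it suffices to verify the remaining claims for the
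terms with dominant $D$.

A pair $(\pi,\sigma)$ contributes to a single $D$. This $D$ is dominant only if
each valley of either path coincides, in height and in point, with a peak of
the other path. Suppose that there are valleys, and take a lowest one, say in
$\pi$. It coincides with a peak of $\sigma$. If $\sigma$ had valleys, one of
them would be adjacent to this peak and hence lower. So $\sigma$ is the top
path, and $\pi$ has exactly one valley. There remain two cases.

(a) Both paths are top paths. The term is $\lf{\psi_k(z)\psi_l(w)}$, which is
regular.

(b) One path has a single valley, located at the peak of the other. This
happens precisely at nested pairs, and then for exactly one pair of paths. By
antisymmetry we may assume $(k,z)=(k_I,z_I)$ and $(l,w_0)=(k_J,z_J)$. Then
$$X_\pi=\psi_{k_A}(z_A)\,\psi^*_l(z_J)\,\psi_{k_B}(z_B)\;,\qquad
\kappa_\pi=S_1S_3\cdots S_{2j-1}=\Gamma_j\;.$$
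The path $\pi$ is reached by lowerings with $i>l$, so (\ref{ff}) gives
$f(X_\pi,\psi_l(w))=f_{kl}(w/z)$. The term is
$$\Gamma_j\lf{X_\pi\,\psi_l(w)}\approx
-\,\frac{\Gamma_j\,\lf{\psi_{k_A}(z_A)\psi_{k_B}(z_B)}}{1-w/z_J}\;.$$

Thus $\Omega_{kl}$ is regular away from nested pairs and has at most simple
poles there. A crossing pair is not nested, so the dominant part of
$\Omega_{k_Ak_B}(z_A,z_B)$ is given by case (a). It equals
$\lf{\psi_{k_A}(z_A)\psi_{k_B}(z_B)}$. One more application of Lemma 4 gives
(\ref{oo}). \hfill$\Box$

\section{BRST Operator for Deformed $W$-Algebras}

Let $\Gh$ be the Fock space of the $N-1$ ghost systems $\psi_i^\pm$,
$1\le i\le N-1$. Let $\omega_k^\circ$ be the part of the sum (\ref{omega})
taken over the paths with no corner at height $0$ or $N$. Let
$\tilde\omega_k^\circ$ be the mirror image of $\omega^\circ_{N-k}$. These
currents act on $\Gh$. The symbol $\oint$ denotes the constant term in $z$.

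\stm{Theorem 1.} {\it Let $q/t$ and $qt$ not be roots of unity. Let $M$ be a
module over $W_{q,t}(sl_N)$ and $\tilde M$ a module over $W_{q,1/t}(sl_N)$. The
operator
\begin{equation}\label{Q}
Q=\sum_{k=0}^N\oint\Big(\omega_k^\circ(z)\,T_k(z)
-\tilde\omega_k^\circ(z)\,\tilde T_k(z)\Big)
\end{equation}
on $M\otimes\tilde M\otimes\Gh$ preserves the energy, raises the ghost number
by one and satisfies $Q^2=0$.}

\stm{Proof.} All energies are bounded below, so the sums over modes are finite
on each vector. The two grading properties are clear. On
$M\otimes\tilde M\otimes\hat\Gh$ put
$$\Theta=\sum_{k=0}^N\oint\omega_kT_k\;,\qquad
\tilde\Theta=\sum_{k=0}^N\oint\tilde\omega_k\tilde T_k\;.$$
By Lemma 3 these operators anticommute. We show that $\Theta^2=0$.

We have $\omega_k(z)\omega_l(w)T_k(z)T_l(w)=\Omega_{kl}(z,w)R_{kl}(z,w)$. The
product in the opposite order is minus the same rational function, expanded in
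$z/w$. The two factors have simple poles at disjoint sets of points. Hence
$2\Theta^2$ is the sum, over all $k,l$ and all poles $\rho/(1-w/w_0)$ of
$\Omega_{kl}R_{kl}$, of the constant terms of $\rho$.

Up to translation, each quadruple gives one crossing and one nested pair. Each
pair occurs in two orders, and by antisymmetry the two orders contribute
equally. By (\ref{TT}) and (\ref{oo}), the crossing pair and the nested pair
contribute the constant terms in $\zeta$ of
$$+\,\Gamma_j\,\Omega_{k_Ak_B}(z_A,z_B)\,R_{k_Ik_J}(z_I,z_J)
\quad\hbox{and}\quad
-\Gamma_j\,\Omega_{k_Ak_B}(z_A,z_B)\,R_{k_Ik_J}(z_I,z_J)\;.$$
So $\Theta^2=0$. The mirror argument, together with Remark 2 of Section 2,
gives $\tilde\Theta^2=0$. Therefore $\hat Q=\Theta-\tilde\Theta$ is nilpotent.

It remains to remove the two extra ghost systems. The fields $\psi_0$ and
$\psi_N$ occur only in the top paths of semilength $0$ and $N$, and they are
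not dressed. Since $T_0=T_N=\tilde T_0=\tilde T_N=1$, these terms contribute
$\oint(\psi_0+\psi_N)$ to both $\Theta$ and $\tilde\Theta$. They cancel in
$\hat Q$. The terms containing $\psi_0^*$ or $\psi_N^*$ lower $\nu_0+\nu_N$,
and the remaining terms form $Q$. So $Q^2$ is the component of $\hat Q^2$
which preserves $\nu_0+\nu_N$, and it vanishes. \hfill$\Box$

\stm{Remark 1.} For the deformed Virasoro algebra ($N=2$) the operator is
$$Q=\oint\big(c_1T_1-\tilde c_1\tilde T_1\big)\;.$$
For $N=3$ it is
$$\begin{array}{rl}
Q=&\displaystyle\oint\Big(c_1T_1+c_2T_2
+S_1\lf{\psi_2(z/s)\psi_1^*(z)\psi_2(sz)}\Big)\\[.8em]
&\displaystyle-\oint\Big(\tilde c_1\tilde T_1+\tilde c_2\tilde T_2
+\tilde S_1\rf{\psi_1(z/\tilde s)\psi_2^*(z)\psi_1(\tilde sz)}\Big)\;.
\end{array}$$

\stm{Remark 2.} At $t=1$ both algebras are commutative; this is the classical
limit of \cite{FR}. Here $F=0$ and $S_1=0$, and $Q$ becomes the Koszul
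differential $\sum_{k=1}^{N-1}\oint\psi_k(T_k-\tilde T_k)$ of the constraints
$T_k=\tilde T_k$.

\stm{Remark 3.} Let $N=2$, $q=e^\hbar$, $t=q^\beta$ and $\hbar\to0$. By
\cite{SKAO},
$$T_1=2+\beta\hbar^2\Big(L+\frac{1-c}{24}\Big)+\dots\;,$$
where $L=\sum L_nz^{-n}$ is a Virasoro current with
$c=1-6(1-\beta)^2/\beta$. For $\tilde T_1$ we replace $\beta$ by $-\beta$, so
$c+\tilde c=26$. Since $F(n)=-\frac12\beta\hbar^2n^2+\dots$, we find
$$Q=\beta\hbar^2\oint\Big(\psi_1\,(L+\tilde L-1)
\,+:\psi_1\,z\partial_zJ:\Big)+\dots\;,\qquad J=\sum_{n\neq0}J_{1,n}z^{-n}\;.$$
This is the BRST operator of the bosonic string, with bosonized ghosts.

\section{Critical Parameters and Cohomology}

\subsection{The critical BRST operator}

\stm{Theorem 2.} {\it Let $s=\tilde s^{\,2N+1}$, so that $q=x^{N+1}$ and
$t=x^{-N}$ with $x=\tilde s^{\,2}$. Put
$$\tilde\tau_k=\prod_{i=1}^k
\frac{\tilde s^{\,N+1-i}-\tilde s^{\,-(N+1-i)}}{\tilde s^{\,i}-\tilde s^{\,-i}}\;.$$
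Then for every $W_{q,t}(sl_N)$-module $M$ the operator
$\sum_k\oint(\omega_k^\circ T_k-\tilde\tau_k\,\tilde\omega_k^\circ)$ on
$M\otimes\Gh$ is nilpotent.}

\stm{Proof.} By Theorem 1 it suffices to show that the constants
$\tilde T_k(z)=\tilde\tau_k$ define a one-dimensional $\tilde W$-module. (These
numbers appear as vacuum eigenvalues in the appendix to \cite{Od}.) To lighten
the notation we exchange $s$ and $\tilde s$, and so assume $\tilde s=s^{2N+1}$.
Write
$$\{m\}=s^m-s^{-m}\;,\qquad\{m\}!=\{1\}\cdots\{m\}\;,\qquad
E_m(y)=y+y^{-1}-s^m-s^{-m}\;.$$
Then $\tau_k=\{N\}!/(\{k\}!\{N-k\}!)$ and $P(1)=-\{N\}\{N+1\}$. For $k\le l$ we
have $C(1)^{-1}_{kl}=\{k\}\{N-l\}/(\{1\}\{N\})$. The formulas for general $n$
follow by $s\to s^n$, and they give
$$f_{kl}(y)=\prod_{i=1}^k\frac{E_{2N-l-k+2i}(y)}{E_{l-k+2i}(y)}=f_{kl}(1/y)\;.$$
After cancellation the poles are $y=s^{\pm(l-k+2j)}$ with
$1\le j\le\min(k,N-l)$. These are exactly the crossing pairs. Using
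$E_m(s^n)=\{\frac{n+m}2\}\{\frac{n-m}2\}$, we find
$f_{kl}(y)\approx\rho/(1-y/s^{l-k+2j})$ and
$$\rho=\frac{(-1)^{j+1}\{N+j\}!\,\{N-l+k-j\}!\,\{l-k+j\}!}
{\{j-1\}!\,\{k-j\}!\,\{N-k+j\}!\,\{l+j\}!\,\{N-l-j\}!}\;,$$
$$f_{k-j,l+j}(s^{l-k})=\frac{\{N-j\}!\,\{j\}!\,\{N-l+k-j\}!\,\{l-k+j\}!}
{\{k\}!\,\{N-k\}!\,\{l\}!\,\{N-l\}!}\;,$$
$$\Gamma_j=\frac{(-1)^{j+1}\{N+j\}!}{\{N-j\}!\,\{j\}!\,\{j-1\}!}\;.$$
Hence $\tau_k\tau_l\,\rho=\Gamma_j\,\tau_{k-j}\tau_{l+j}\,f_{k-j,l+j}(s^{l-k})$,
which is (\ref{TT}). \hfill$\Box$

\stm{Remark.} On this curve $t=q^\beta$ with $\beta=-N/(N+1)$. The central
charge of the conformal limit \cite{FF} is
$$(N-1)\Big(1-N(N+1)\frac{(1-\beta)^2}{\beta}\Big)=2(N-1)(2N^2+2N+1)\;.$$
These are the critical values $26,\,100,\,246,\dots$ of the $W_N$ strings.

\subsection{Cohomology of Verma modules}

A {\it standard} module of highest weight $\lambda$ is a module with character
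$\prod_{n>0}(1-u^n)^{1-N}$ which is generated by a vector $v$ of energy $0$
with $T_{k,0}v=\lambda_kv$, $1\le k\le N-1$. Verma modules are standard, since
they have PBW bases \cite[Section 6.1]{FF}. The following is a deformed
counterpart of the vanishing theorems of \cite{Fe}, \cite{FGZ}. It needs no
genericity assumption.

\stm{Theorem 3.} {\it Let $M$ and $\tilde M$ be standard modules over $W$ and
$\tilde W$ with highest weights $\lambda$ and $\mu$. If $\lambda\ne\mu$, the
cohomology of $Q$ on $M\otimes\tilde M^\vee\otimes\Gh$ vanishes. If
$\lambda=\mu$, it is the space of vectors of energy zero, which is
$\Lambda({\mathbb C}^{N-1})$.}

\stm{Proof.} {\it Step 1: a filtration.} Filter $M$ by giving $v$ the degree
$0$ and all modes of $T_k$ the degree $d_k$. Filter $\tilde M$ in the same way,
give $\tilde M^\vee$ the dual filtration, and grade $\Gh$ by minus the weight.
The total filtration is finite on each energy level and is preserved by $Q$.
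Only the top paths survive in the associated graded complex:
$${\rm gr}\,Q=\sum_{k=1}^{N-1}\oint\big(c_kT_k-\tilde c_k\tilde T_k\big)\;.$$

We describe ${\rm gr}\,M$ by a functional realization in the spirit of
\cite{FS}. By concavity, $d_{k_I}+d_{k_J}<d_{k_A}+d_{k_B}$. So the poles
(\ref{TT}) disappear in ${\rm gr}\,M$. Moreover $T_{k,n}v=0$ there for
$n\ge0$. Consequently the series
\begin{equation}\label{fun}
\prod_{a<b}f_{k_ak_b}(z_b/z_a)\;T_{k_1}(z_1)\cdots T_{k_r}(z_r)\,v
\end{equation}
is symmetric in the pairs $(k_a,z_a)$. It contains only positive powers of
$z_r$, and hence of all the variables.

Let $x_k(z)=\sum_{n>0}x_{k,n}z^n$, $1\le k\le N-1$, with commuting variables
$x_{k,n}$. Sending $x_{k_1}(z_1)\cdots x_{k_r}(z_r)$ to (\ref{fun}) defines a
linear surjection ${\mathbb C}[x_{k,n}]\to{\rm gr}\,M$. It is bijective,
because the characters agree.

For $n>0$ let $K_{l,n}$ be the derivation with
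$K_{l,n}x_k(z)=\delta_{kl}z^nx_k(z)$. On ${\rm gr}\,\tilde M^\vee$ let
$\tilde K_{l,-n}$ be the transpose of $K_{l,n}$, and let $\tilde x_k(z)$ be the
transpose of multiplication by $x_k(1/z)$. For matrices $H(n)$ and operators
$O_{l,n}$ we abbreviate
$$[HO]^\pm=\sum_{l,\,n>0}H_{kl}(n)\,O_{l,\pm n}\,\frac{z^{\mp n}}{n}\;,$$
where $k$ and $z$ are the index and the argument of the adjacent current. By
(\ref{fun}) and the definition of the dressings,
\begin{equation}\label{gr}
c_kT_k=e^{-[FJ]^-}\psi_kx_k\,e^{-[FK]^+}\;,\qquad
\tilde c_k\tilde T_k=e^{-[\tilde F\tilde K]^-}\psi_k\tilde x_k\,
e^{[\tilde FJ]^+}\;.
\end{equation}

{\it Step 2: positive energy.} Summing over $k,l$ and $n>0$, put
$$Z_1=-\sum\frac{F_{kl}(n)}{n}J_{k,-n}K_{l,n}\;,\qquad
Z_2=-\sum\frac{\tilde F_{kl}(n)}{n}\tilde K_{k,-n}J_{l,n}\;,$$
$$Z_3=\sum\frac{\tilde F_{kl}(n)}{n}\tilde K_{k,-n}K_{l,n}\;.$$
These operators preserve the total energy and are nilpotent on each level. We
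have $[J_{k,\pm n},\psi_k]=z^{\pm n}\psi_k$, $[K_{k,n},x_k]=z^nx_k$ and
$[\tilde K_{k,-n},\tilde x_k]=-z^{-n}\tilde x_k$. Hence conjugation acts as
follows:
$$\begin{array}{c|c|c}
&\psi_kx_k&\psi_k\tilde x_k\\ \hline
\rule{0pt}{1.3em}e^{Z_1}&e^{-[FJ]^-}\psi_kx_k\,e^{-[FK]^+}
&\psi_k\tilde x_k\,e^{-[FK]^+}\\[.2em]
e^{Z_2}&e^{-[\tilde F\tilde K]^-}\psi_kx_k
&e^{-[\tilde F\tilde K]^-}\psi_k\tilde x_k\,e^{[\tilde FJ]^+}\\[.2em]
e^{Z_3}&e^{[\tilde F\tilde K]^-}\psi_kx_k
&\psi_k\tilde x_k\,e^{-[\tilde FK]^+}
\end{array}$$
In addition, $e^{Z_1}$ sends $[\tilde FJ]^+$ to
$[\tilde FJ]^++[\tilde FFK]^+$. By (\ref{anom}), $\tilde FF=F+\tilde F$. So
$e^{Z_3}e^{Z_1}e^{Z_2}$ conjugates $\psi_kx_k$ and $\psi_k\tilde x_k$ into the
two currents (\ref{gr}). Thus ${\rm gr}\,Q$ is conjugate to
$$\sum_k\oint\psi_k(x_k-\tilde x_k)
=\sum_{k,\,n>0}\big(\psi_{k,n}\,x_{k,n}-\psi_{k,-n}\,x_{k,n}^{\rm tr}\big)\;.$$
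This is the differential of a tensor product of Koszul complexes and their
duals. It is exact in positive energy, and hence so is $Q$.

{\it Step 3: energy zero.} Let $\ell_k$ and $\tilde\ell_k$ be the zero modes of
$\omega_k$ and $\tilde\omega_k$, restricted to the subspace
$\Lambda({\mathbb C}^{N+1})\subset\hat\Gh$ of energy zero. Apply $\Theta^2=0$
to highest weight vectors. This gives
$$\Big(\ell_0+\ell_N+\sum_{k=1}^{N-1}\lambda_k\ell_k\Big)^2=0$$
for all $\lambda$. The operator $\ell_k$ has degree $k$ with respect to
$\sum_ii\nu_i$. Separating the degrees, we see that all the $\ell_k$
anticommute.

Let $|0\rangle$ be the state of energy zero with all $\nu_i=-\frac12$. Since
$\ell_k=\psi_{k,0}+(\hbox{terms of higher weight})$, the $\ell_k$ generate
$\Lambda({\mathbb C}^{N+1})$ freely from $|0\rangle$. By ghost number and
degree, the vectors $\ell_k|0\rangle$ and $\tilde\ell_k|0\rangle$ are multiples
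of $\psi_{k,0}|0\rangle$. By weight, only the top paths contribute, so both are
equal to $\psi_{k,0}|0\rangle$. By Lemma 3, $\tilde\ell_k$ anticommutes with
all the $\ell$'s. It follows that $\tilde\ell_k=\ell_k$.

In energy zero we therefore have
$\hat Q=\sum_{k=1}^{N-1}(\lambda_k-\mu_k)\ell_k$. Taking the components which
preserve $\nu_0+\nu_N$, we get
$$Q=\sum_{k=1}^{N-1}(\lambda_k-\mu_k)\,\ell_k^\circ\;.$$
The $\ell_k^\circ$ again anticommute and generate $\Lambda({\mathbb C}^{N-1})$
freely. So $Q$ is exterior multiplication by the vector $\lambda-\mu$. It is
exact for $\lambda\ne\mu$ and zero for $\lambda=\mu$. \hfill$\Box$

\vspace{.15cm}
As in the theory of non-critical strings \cite{LZ}, resolutions now produce
physical states with shifted ghost numbers.

\stm{Corollary.} {\it Let a $W$-module $L$ have a resolution
$0\leftarrow L\leftarrow M^0\leftarrow M^1\leftarrow\cdots$ by direct sums of
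standard modules with shifted gradings, such that each bound on the shifts is
met by only finitely many summands of $\bigoplus_jM^j$. Let $\tilde M$ be a
standard $\tilde W$-module of highest weight $\mu$. If no summand has highest
weight $\mu$, the cohomology of $L\otimes\tilde M^\vee\otimes\Gh$ vanishes. If
exactly one summand does, and it lies in $M^j$ and starts at energy $n$, then
the cohomology is $\Lambda({\mathbb C}^{N-1})$, placed in energy $n$ with the
ghost number lowered by $j$.}

\stm{Proof.} The operator $Q$ commutes with homomorphisms of modules. So
$M^\bullet\otimes\tilde M^\vee\otimes\Gh$ is a double complex, finite in each
energy, whose total cohomology is that of $L\otimes\tilde M^\vee\otimes\Gh$. By
Theorem 3, at most one of its columns has nonzero $Q$-cohomology. \hfill$\Box$

\end{document}
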